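\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}\newcommand{\N}{\mathcal N}
\newcommand{\LL}{\mathcal L}\newcommand{\CC}{\mathcal C}
\newcommand{\Db}{\mathrm D^{\mathrm b}}\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\shom}{\mathcal Hom}\newcommand{\rhom}{\mathrm R\mathcal Hom}
\newcommand{\thom}{\mathrm T\mathcal Hom}\newcommand{\hol}{\mathrm{hol}}
\DeclareMathOperator{\Sol}{Sol}\DeclareMathOperator{\SSi}{SS}
\DeclareMathOperator{\chv}{char}\DeclareMathOperator{\supp}{supp}
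\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}

\title{Temperate solutions detect regular singularities\\ of coherent $\D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the regularity of the ind-sheaf of temperate holomorphic solutions
of a coherent $\D$-module forces the module to have regular singularities
(a) point by point in the cotangent bundle, for holonomic modules;
(b) along any regular involutive submanifold, up to the holonomic part;
(c) along an involutive vector subbundle, with no restriction on the module.
In cases (a) and (c) the two notions of regularity are equivalent.
This extends the Kashiwara--Schapira regularity conjecture, recently proved by
Ito and Sakamoto, to the microlocal setting and to non-holonomic systems, and
gives the converse of a theorem of Martins.
\end{abstract}

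\tableofcontents

\section{Introduction and statement of the results}

Let $X$ be a complex manifold of dimension $n$, let $\pi\colon T^*X\to X$ be its
cotangent bundle and let $\dot T^*X$ be the complement of the zero section.
Denote by $\OO^t_X$ the object of temperate holomorphic functions in the derived
category $\Db(\mathrm I(\C_X))$ of ind-sheaves \cite{KS01}, and by $\E$ the ring of
microdifferential operators, filtered by the sheaves $\E(m)$. To a coherent
$\D_X$-module $\M$ one attaches
\[
\Sol(\M)=\rhom_{\D_X}(\M,\OO_X),\quad
\Sol^t(\M)=\rhom_{\D_X}(\M,\OO^t_X),\quad
\E\M=\E\otimes_{\pi^{-1}\D_X}\pi^{-1}\M .
\]
The sheaf $\Sol(\M)$ and the ind-sheaf $\Sol^t(\M)$ both have the characteristic
variety $\chv(\M)$ as their microsupport \cite[Th.~6.1]{KS03}. The first one does
not see whether the singularities of $\M$ are regular. We ask to what extent the
second one does.

We use the following notions, taken from \cite{KS03}, \cite{KO77} and \cite{KK81}.
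\begin{enumerate}
\item[(a)] An object $G\in\Db(\mathrm I(\C_X))$ is \emph{regular along} a conic set $V$
at $p\in T^*X$ if, after changing $G$ outside a neighborhood of $\pi(p)$, there are
a neighborhood $U$ of $p$ and a small filtrant inductive system $\{F_i\}$ in
$\Db(\C_X)$, with cohomology in a fixed range of degrees, such that
\begin{equation}\label{eq:pres}
\SSi(F_i)\cap U\subset V,\qquad \Hom(F,G)\simeq\varinjlim_i\Hom(F,F_i),
\end{equation}
functorially in $F\in\Db(\C_X)$ with compact support. When $V=\SSi(G)$, one simply
says that $G$ is \emph{regular} at $p$.
\item[(b)] A \emph{lattice} of a coherent $\E$-module is a coherent
$\E(0)$-submodule which generates it. The module has \emph{regular singularities
along} a conic submanifold $V$ of $\dot T^*X$ if it locally has a lattice stable by
all operators of $\E(1)$ whose symbol of order one vanishes on $V$.
\item[(c)] A holonomic $\E$-module is \emph{regular} at $p$ if, near $p$, it has
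regular singularities along its support on a dense open subset of this support.
\item[(d)] A conic involutive submanifold is \emph{regular involutive} if the
canonical $1$-form restricted to it vanishes nowhere.
\end{enumerate}
For one operator with characteristics of constant multiplicity, (b) is the
classical Levi condition.

Kashiwara and Schapira conjectured that a holonomic module $\M$ is regular if and
only if $\Sol^t(\M)$ is regular at every point \cite[Conj.~6.4]{KS03}. Martins
\cite{Ma06} treated the case of curves, and Ito and Sakamoto \cite{IS26} have
recently proved the conjecture. Our first result shows that the equivalence holds
at each covector separately.

\begin{theorem}\label{th:1}
Let $\M$ be a holonomic $\D_X$-module and let $p\in\dot T^*X$. The following
conditions are equivalent:
\begin{enumerate}
\item[\rm(a)] $\E\M$ is regular at $p$;
\item[\rm(b)] $p$ is not in the microsupport of the cone of
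$\Sol^t(\M)\to\Sol(\M)$;
\item[\rm(c)] $\Sol^t(\M)$ is regular at $p$.
\end{enumerate}
\end{theorem}

Next we drop holonomicity. The subscript ``$\hol$'' denotes the largest holonomic
submodule.

\begin{theorem}\label{th:2}
Let $\Omega\subset\dot T^*X$ be open and $\C^\times$-conic, let $V$ be a closed
regular involutive submanifold of $\Omega$, and let $\M$ be a coherent
$\D_X$-module. If $\Sol^t(\M)$ is regular along $V$ at each point of $\Omega$, then
$\E\M/(\E\M)_\hol$ has regular singularities along $V$ on $\Omega$.
\end{theorem}

\begin{corollary}\label{cor:gen}
Let $\M$ be any coherent $\D_X$-module such that $\Sol^t(\M)$ is regular. Then
$\E\M$ has regular singularities along $\chv(\M)$ on a dense open subset of
$\chv(\M)\cap\dot T^*X$.
\end{corollary}

Finally, let $V$ be an involutive vector subbundle of $T^*X$. Locally,
$V=X\times_YT^*Y$ for a submersion $f\colon X\to Y$. Martins \cite{Ma08} proved that
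regular singularities along $V$ imply the regularity of $\Sol^t(\M)$ along $V$; see
\cite{KMS01} and \cite{Sa26} for related results in that direction. We prove the
converse for all coherent modules.

\begin{theorem}\label{th:3}
Let $f\colon X\to Y$ be a submersion, let $V=X\times_YT^*Y$ and let $\M$ be a
coherent $\D_X$-module. The following conditions are equivalent:
\begin{enumerate}
\item[\rm(a)] locally, $\M$ is generated by a coherent $\OO_X$-submodule stable by
the vector fields tangent to the fibers of $f$;
\item[\rm(b)] locally, $\M$ is the inverse image by $f$ of a coherent
$\D_Y$-module;
\item[\rm(c)] $\Sol^t(\M)$ is regular along $V$ at each point of $T^*X$.
\end{enumerate}
\end{theorem}

For a general $V$ as in Theorem~\ref{th:2}, we make no claim about the holonomic
part, nor about the converse implication.

The key step for non-holonomic modules is Proposition~\ref{pro:key}. There we
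show, by a monodromy argument, that propagation of solutions along the leaves of $V$
already forces the Cauchy problem to be solvable in microfunctions of finite order.
This bounds the orders of the iterated derivatives along the leaves, and no
asymptotic solution has to be constructed.

\section{Microlocalization of regular ind-sheaves}

We follow the notation of \cite{KS90}. Let $Z$ be a closed submanifold of $X$.
Sato's microlocalization extends to a functor $\mu_Z$ from $\Db(\mathrm I(\C_X))$ to
complexes of ordinary conic sheaves on $T^*_ZX$ (see \cite{KSIW06}, \cite{Pr13}).
Its stalks are given by the usual formula
\[
H^j\mu_Z(G)_q\simeq\varinjlim_{U,S}\Hom(\C_{U\cap S},G[j]).
\]
Here $U$ runs over the subanalytic open neighborhoods of $\pi(q)$, and $S$ over the
closed subanalytic sets such that $q$ is positive on the nonzero vectors of the
normal cone $C_Z(S)_{\pi(q)}$.

Let $\alpha G\in\Db(\C_X)$ be the sheaf associated with $G$; for example
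$\alpha\Sol^t(\M)\simeq\Sol(\M)$. A presentation \eqref{eq:pres} gives, near
$\pi(p)$, compatible morphisms $F_i\to G\to\alpha G$, and they induce
\begin{equation}\label{eq:lim}
\varinjlim_iH^j(F_i)\simeq H^j(\alpha G),\qquad
\varinjlim_iH^j\mu_Z(F_i)\simeq H^j\mu_Z(G).
\end{equation}
By \cite[\S\S3--4]{KS03}, it also implies
$\SSi(\alpha G)\cap U\subset\SSi(G)\cap U\subset V$, and the objects which are
regular along $V$ at $p$ form a triangulated subcategory.

\begin{proposition}\label{pro:lag}
If $G$ is regular along $T^*_ZX$ at a nonzero point $q\in T^*_ZX$, then
$\mu_Z(G)_q\to\mu_Z(\alpha G)_q$ is an isomorphism.
\end{proposition}

\begin{proof}
Choose real coordinates $(y_1,y')$ such that $q=(0;dy_1)$ and $Z$ is a linear
subspace of $\{y_1=0\}$. We may assume that $U$ is the product of a ball and an open
convex cone. Set
\[
g=y_1+|y'|^2,\qquad K=\{y_1>-\varepsilon,\ g\le0\},
\]
with $\varepsilon>0$ so small that $dg\in U$ on
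$\{y_1\ge-\varepsilon,\ g\le\varepsilon\}$. We claim that for all $F\in\Db(\C_X)$
with $\SSi(F)\cap U\subset T^*_ZX$ there are functorial isomorphisms
\begin{equation}\label{eq:morse}
\mu_Z(F)_q\simeq(\RG_{\{g\ge0\}}F)_0\simeq\RG_c(K;F).
\end{equation}

(i) Near $0$, the sets $S$ in the stalk formula lie in $\{g\ge0\}$. This gives a
morphism from the first term to the second. Both terms vanish when
$q\notin\SSi(F)$, and the morphism is an isomorphism for constant complexes on $Z$.
By \cite[Prop.~6.6.1]{KS90}, $F$ is isomorphic to such a complex in $\Db(X;q)$. The
first isomorphism follows.

(ii) Put $F'=F_{\{y_1>-\varepsilon\}}$. We check that $dg\notin\SSi(F')$ at the
points $y\ne0$ with $g(y)<\varepsilon$. If $y_1>-\varepsilon$, this holds because
$0$ is the only critical point of $g|_Z$. If $y_1=-\varepsilon$, then $y\notin Z$, so
$\SSi(F)$ contains neither $dy_1$ nor any $dg+\lambda\,dy_1$ with $\lambda\ge0$.
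Hence $\SSi(F')\subset\SSi(F)+\R_{\le0}\,dy_1$ at $y$, and this set does not contain
$dg$.

The microlocal Morse lemma \cite[Cor.~5.4.19]{KS90} now gives
$\RG(\{g<0\};F')=0$. Therefore
$\RG(\{g<s\};\RG_{\{g\ge0\}}F')\simeq\RG(\{g<s\};F')$ for small $s>0$. Letting $s$
tend to $0$, we get the second isomorphism.

(iii) Apply \eqref{eq:morse} to the $F_i$ and to $\alpha G$. Cohomology with compact
supports commutes with filtrant limits of sheaves, so the result follows from
\eqref{eq:lim}.
\end{proof}

A Lagrangian submanifold $\Lambda$ of an involutive submanifold $V$ is locally a
union of bicharacteristic leaves of $V$. We say that a complex of sheaves on
$\Lambda$ is \emph{$V$-constant} if its cohomology sheaves are locally constant on
these leaves. By \cite[Prop.~5.4.5]{KS90}, this means that its microsupport is
conormal to the leaves, or again that it is locally an inverse image from the space
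of leaves.

\begin{proposition}\label{pro:inv}
Let $V$ be an involutive submanifold which contains $T^*_ZX$ near $q\in T^*_ZX$. If
$G$ is regular along $V$ at $q$, then $\mu_Z(G)$ is $V$-constant near $q$.
\end{proposition}

\begin{proof}
Set $\Lambda=T^*_ZX$. By \cite[Th.~6.4.1]{KS90}, the microsupport of $\mu_Z(F_i)$
over $\Lambda\cap U$ lies in $C_\Lambda(V)=T_\Lambda V$. The Hamiltonian isomorphism
identifies $T_\Lambda V$ with the conormal bundle to the leaves. Thus all the
$\mu_Z(F_i)$ are $V$-constant on $\Lambda\cap U$, and we conclude by \eqref{eq:lim}.
\end{proof}

\section{Reminders on microdifferential modules}

\subsection{Regular singularities, after \cite{KO77} and \cite{KK81}}

Let $\N$ be a coherent $\E$-module with a lattice $\LL$. A section has \emph{order}
$\le m$ if it belongs to $\LL(m)=\E(m)\LL$. Whether a family of sections has locally
bounded order does not depend on $\LL$.

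\begin{lemma}\label{le:crit}
Let $P_1,\dots,P_d\in\E(1)$ be commuting operators whose symbols are independent
equations of $V$. Then $\N$ has regular singularities along $V$ if and only if, for
each $j$ and each $u$ in a finite local system of generators, the family
$\{P_j^ku\}_{k\ge0}$ has locally bounded order.
\end{lemma}

\begin{proof}
Regular singularities amount to the existence of a lattice stable by all the $P_j$.
So the condition is necessary. If it holds, then $\sum_{k,u}\E(0)P_j^ku$ is coherent
because $\E(0)$ is Noetherian, and it is a lattice stable by $P_j$. The condition
then holds for every section $u$. Starting from any lattice $\LL_0$, the modules
$\LL_j=\sum_k\E(0)P_j^k\LL_{j-1}$ are therefore lattices, and $\LL_j$ is stable by
$P_1,\dots,P_j$.
\end{proof}

\begin{proposition}[{\cite[\S1]{KO77}, \cite[Ch.~I]{KK81}}]\label{pro:ko}
The coherent modules with regular singularities along $V$ are stable by submodules,
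quotients and extensions. If $V=\{\xi_1=0\}\subset\dot T^*\C^n$, such a module is
locally a quotient of a finite sum of copies of $\E/\E\partial_1$.
\end{proposition}

Each coherent module $\N$ has a largest coherent submodule $\N_e$ whose support has
dimension $\le e$. The quotient $\N_e/\N_{e-1}$ is \emph{pure}: the supports of all
its nonzero local submodules have dimension $e$. This filtration exists for
$\D_X$-modules as well, and it commutes with $\M\mapsto\E\M$. A pure $\E$-module
locally has a lattice $\LL$ such that $\LL/\LL(-1)$ is a pure coherent sheaf on the
projective cotangent bundle $P^*X$. For these results of Gabber, Kashiwara and
Bj\"ork, see \cite[App.~IV]{Bj93}.

\begin{lemma}\label{le:pure}
Let $V$ be a smooth conic hypersurface and let $\N$ be pure. If $\N$ has regular
singularities along $V$ on a dense subset of its support, then it has them
everywhere.
\end{lemma}

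\begin{proof}
Work near a point $p$ of $P^*X$. Choose a lattice $\LL$ as above, an operator
$P\in\E(1)$ whose symbol defines $V$, and a section $u$. We may assume that
$\supp\N$ has finitely many irreducible components. On each of them pick a point at
which $\N$ has regular singularities. There is an $N$ such that all $P^ku$ have
order $\le N$ at these points. Suppose that $P^ku\in\LL(m)$ with $m>N$. By purity,
the support of its class in $\LL(m)/\LL(m-1)$ is a union of components of $\supp\N$.
It misses the chosen points, so it is empty. Hence $P^ku\in\LL(N)$ for all $k$.
\end{proof}

\subsection{Structure theorems, after \cite{SKK73}}

We freely use quantized contact transformations and the classification of simple
holonomic modules along a smooth Lagrangian \cite[Ch.~II, \S\S3.3, 4.2]{SKK73}. We
denote by $\CC_{Z|X}$ the holomorphic microfunctions of finite order, and set
$\CC^\R_{Z|X}=\mu_Z(\OO_X)[\operatorname{codim}Z]$. The next statement collects
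results of \cite[Ch.~II, \S\S2.2, 3.5, 5.2, 5.3]{SKK73} and \cite[Ch.~I]{KK81}.
Coordinates are taken near $(0;dx_n)$.

\begin{proposition}\label{pro:skk}
Let $\N$ be a coherent $\E$-module.
\begin{enumerate}
\item[\rm(a)] Suppose that $\supp\N=\{\xi_1=\dots=\xi_c=0\}$ with $c<n$, and let
$\A\subset\E$ consist of the operators not involving $\partial_1,\dots,\partial_c$.
Or suppose that $\supp\N=T^*_{\{x_n=0\}}X$, and let $\A$ consist of the operators in
$x_1,\dots,x_{n-1},\partial_n$. Then, on a dense open subset of the support, a given
lattice is free over $\A(0)$, of rank the multiplicity of $\N$.
\item[\rm(b)] If $\supp\N=T^*_ZX$, then $\shom_\E(\N,\CC^\R_{Z|X})$ is locally
constant, of rank the multiplicity of $\N$.
\item[\rm(c)] Let $X'\subset X$ be a non-characteristic submanifold of codimension
$l$, and let $\N_{X'}$ be the induced system. For an $\E_{X'}$-module $\CC'$, the
direct image on $T^*X'$ of $\rhom_\E(\N,\E_{X\leftarrow X'}\otimes_{\E_{X'}}\CC')$
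is $\rhom_{\E_{X'}}(\N_{X'},\CC')[-l]$.
\item[\rm(d)] Let $A$ be a square matrix of operators of order $\le1$ not involving
$\partial_1$, with $\sigma_1(A)$ nilpotent. There is an invertible matrix $R$ of
operators of infinite order, not involving $\partial_1$, such that
$(\partial_1-A)R=R\,\partial_1$ and $R|_{x_1=0}=1$.
\end{enumerate}
\end{proposition}

\subsection{Temperate microfunctions, after \cite{An94}}\label{ss:temp}

The complex $\CC^{\R,f}_{Z|X}=\mu_Z(\OO^t_X)[\operatorname{codim}Z]$ is concentrated
in degree $0$ and is an $\E$-submodule of $\CC^\R_{Z|X}$. We need four facts, for
which we refer to \cite{An94}; see also \cite{Wa05} and \cite{Pr13}.
\begin{enumerate}
\item[(T1)] If $\gamma\colon\dot T^*X\to P^*X$ is the projection, then
$\gamma^{-1}\mathrm R\gamma_*\CC^{\R,f}_{Z|X}\simeq\CC_{Z|X}$.
\item[(T2)] Locally on $\dot T^*X$, a quantized contact transformation identifies
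the pair $\CC^{\R,f}_{Z|X}\subset\CC^\R_{Z|X}$ with the corresponding pair for
$H=\{x_n=0\}$.
\item[(T3)] Put $x'=(x_1,\dots,x_{n-1})$. A germ of $\CC^\R_{H|X}$ at a nonzero
covector is a holomorphic function $v(x',\tau)$ of infra-exponential growth, defined
for large $\tau$ in a small sector, taken modulo exponentially decreasing functions.
It lies in $\CC^{\R,f}_{H|X}$ exactly when it has polynomial growth. The operator
$x_n$ acts as $-\partial_\tau$. An operator $P(x',\partial_n)$ acts as
multiplication by a function whose asymptotic expansion is its total symbol.
\item[(T4)] For $F$ $\R$-constructible, the complex $t\mu hom(F,\OO_X)$ is supported
by $\SSi(F)$. Its images by $\mathrm R\pi_*$ and $\mathrm R\pi_!$ are
$\thom(F,\OO_X)=\rhom(F,\OO^t_X)$ and $\mathrm D'F\otimes\OO_X$. At a point where
$\E\M$ is regular holonomic,
\[
\rhom_{\D_X}(\M,t\mu hom(F,\OO_X))\longrightarrow\rhom_{\D_X}(\M,\mu hom(F,\OO_X))
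\]
is an isomorphism.
\end{enumerate}
We also use two operations on temperate solutions (see \cite[Ch.~7]{KS01} and
\cite{KS16}). For a submersion $f$ and a coherent module $\M$, and for a proper map
$g\colon X'\to X$ and a good coherent $\D_{X'}$-module $\M'$,
\begin{equation}\label{eq:op}
\Sol^t(f^*\M)\simeq f^{-1}\Sol^t(\M),\qquad
\Sol^t(\mathrm Dg_*\M')\simeq\mathrm Rg_*\Sol^t(\M')[\dim X'-\dim X].
\end{equation}

\section{Three criteria for regular singularities}

\subsection{Along a Lagrangian submanifold}

Comparison criteria for regularity in terms of holomorphic microfunctions are
classical (see \cite{La15}). The one below uses only a small sector of directions.
Its proof is a Wronskian argument in the style of Fuchs.

\begin{proposition}\label{pro:fuchs}
Let $\N$ be a coherent $\E$-module on an open subset of $\dot T^*X$, with support
$\Lambda=T^*_ZX$. If
$\shom_\E(\N,\CC^{\R,f}_{Z|X})=\shom_\E(\N,\CC^\R_{Z|X})$, then $\N$ has regular
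singularities along $\Lambda$ on a dense open subset of $\Lambda$.
\end{proposition}

\begin{proof}
By (T2) we may take $Z=\{x_n=0\}$. Work at a point, over $x'=a$, where
Proposition~\ref{pro:skk}(a) provides a column $u$ of $r$ free generators of a
lattice. Then
\[
x_nu=Bu,\qquad\partial_ju=A_ju\quad(j<n),
\]
with matrices over $\A$. The matrix $B$ has order $\le0$ and $\sigma_0(B)$ is
nilpotent. In particular $\operatorname{tr}B$ has order $\le-1$. Represent these
matrices by functions of $(x',\tau)$ as in (T3), and write $\equiv$ for equality
modulo exponentially decreasing functions.

(i) Let $\Psi(x',\tau)$ solve $-\partial_\tau\Psi=B\Psi$ with $\Psi(x',\tau_0)=1$.
Since $B$ tends to a nilpotent matrix, $\Psi$ and $\Psi^{-1}$ have infra-exponential
growth. Since $\operatorname{tr}B=O(1/\tau)$, the functions $(\det\Psi)^{\pm1}$ have
polynomial growth.

(ii) Let $v$ be the image of $u$ by a solution with values in $\CC^\R_{Z|X}$. Then
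$\partial_\tau(\Psi^{-1}v)\equiv0$, so $v\equiv\Psi c$ for a holomorphic vector
$c(x')$. The other equations give
$\partial_jc\equiv\Psi^{-1}(A_j\Psi-\partial_j\Psi)c$. If $c(a)=0$, it follows by
induction that every derivative of $c$ at $a$ is an exponentially decreasing
constant. Thus $c=0$. So the map $v\mapsto c(a)$ is injective, and it is bijective
by Proposition~\ref{pro:skk}(b). We obtain a square matrix of solutions
$\Phi=\Psi\,C(x')$ with $C$ invertible near $a$.

(iii) By hypothesis $\Phi$ has polynomial growth, and by (i) so has $\Phi^{-1}$.
Say both are $O(|\tau|^N)$. Let $P$ be one of the commuting operators
$\partial_1,\dots,\partial_{n-1},\partial_nx_n$; the last one acts as
$-\tau\partial_\tau$. By the Cauchy inequalities, $P^k\Phi=O(|\tau|^N)$ on a smaller
domain for every $k$. Write $P^ku=Q_ku$ with $Q_k$ a matrix over $\A$. Then
$Q_k\equiv(P^k\Phi)\Phi^{-1}$, so $Q_k$ has order $\le2N$. Lemma~\ref{le:crit}
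concludes the proof.
\end{proof}

\subsection{Along a hypersurface}

In this subsection $V=\{\sigma=0\}$ is a regular involutive hypersurface of a
$\C^\times$-conic open set $\Omega\subset\dot T^*X$, and we assume:
\begin{equation}\label{hyp:vert}
\text{the Hamiltonian field $H_\sigma$ is nowhere on $V$ tangent to the fibers of
$\pi$.}
\end{equation}
For a coherent $\E$-module $\N$ on $\Omega$, consider the condition
\begin{equation}\label{hyp:L}
\parbox{0.82\textwidth}{$\supp\N\subset V$, and $\rhom_\E(\N,\CC_{H|X})$ is
$V$-constant for every germ of smooth hypersurface $H$ with
$\dot T^*_HX\subset V$.}
\end{equation}
If two terms of a short exact sequence satisfy \eqref{hyp:L}, so does the third.

A module with regular singularities along $V$ satisfies \eqref{hyp:L} (compare
\cite{KMS01}). Indeed, a contact transformation reduces us to $V=\{\xi_1=0\}$. On a
simple module along a Lagrangian contained in $V$, the operator $\partial_1$ is
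surjective and its kernel is $V$-constant. By Proposition~\ref{pro:ko}, our module
locally has resolutions of any length by sums of copies of $\E/\E\partial_1$.

\begin{proposition}\label{pro:key}
Assume \eqref{hyp:vert} and \eqref{hyp:L}, and let $W$ be an irreducible component
of $\supp\N$ of dimension $>n$. Then $\N$ has regular singularities along $V$ on a
dense open subset of $W$.
\end{proposition}

\begin{proof}
(i) \emph{Coordinates.} Near a generic point $q_0$ of $W$, the support of $\N$ is
the smooth manifold $W$. It is regular involutive there, since $W$ is not isotropic.
Straighten first $V$ and then the image of $W$ in the space of leaves of $V$. We
obtain homogeneous symplectic coordinates in which
\[
q_0=(0;dx_n),\qquad V=\{\xi_1=0\},\qquad W=\{\xi_1=\dots=\xi_c=0\},\qquad1\le c<n.
\]
For $q\in W$ near $q_0$, define the affine subspaces
\[
X_q=\{x_j=x_j(q)\text{ for }2\le j\le c\},\qquad
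Z_q=X_q\cap\{\langle\xi(q),x-x(q)\rangle=0\},
\]
and let $\Lambda_q$ be the conormal bundle to $Z_q$. Then $q\in\Lambda_q\subset V$.

We may arrange that near $q$ each $\Lambda_q$ is the conormal bundle to a smooth
hypersurface \emph{of the original manifold}. This asks that the Legendrian
$\gamma(\Lambda_q)$ be transversal, inside the contact hyperplane, to the fiber of
the original projection. The condition is open, so it is enough to treat $q_0$. By
\eqref{hyp:vert}, the vector $\partial/\partial x_1$ is not tangent to that fiber.
So transversality may be checked after symplectic reduction by this vector. The
reduced space is the product of the planes with coordinates $(x_j,\xi_j/\xi_n)$,
$1<j<n$, and $\Lambda_{q_0}$ gives a product of lines in it. Any Lagrangian subspace
is transversal to some product of coordinate axes, hence to a generic product of
lines. Now use the Hamiltonian flows of $\xi_j^2/\xi_n$ for $2\le j\le c$ and of
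$x_j^2\xi_n$ for $c<j<n$. They preserve $q_0$, $V$ and $W$, and they move our lines
to generic ones.

(ii) \emph{Choice of a point.} Quantize this contact transformation. By
Proposition~\ref{pro:skk}(a), there is a connected open set $W_0\subset W$, as close
to $q_0$ as we like, on which a lattice has a basis $u=(u_1,\dots,u_r)^t$ over
$\A(0)$. Write
\[
\partial_1^ku=A_ku,\qquad A=A_1,\qquad A_{k+1}=[\partial_1,A_k]+A_kA .
\]
The matrix $A$ has order $\le1$, and $\sigma_1(A)$ is nilpotent because $\xi_1$
vanishes on $W$. When $A_k\ne0$, let $n_k$ be its order. By Baire's theorem we can
choose $q\in W_0$ such that
\begin{equation}\label{eq:baire}
\sigma_{n_k}(A_k)(q)\ne0\quad\text{for all $k$ with $A_k\ne0$.}
\end{equation}
We may assume $x_1(q)=0$. By Lemma~\ref{le:crit} it suffices to bound the $n_k$.

(iii) \emph{Reduction to one equation.} The module $\CC_{H|X}$ attached to
$\Lambda_q$ by (i) becomes a simple module along $\Lambda_q$. It thus has the form
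$\E_{X\leftarrow X_q}\otimes\CC'$, where $\CC'$ is simple along the conormal bundle
to the hypersurface $Z_q$ of $X_q$. The module $\CC'$ has a simple generator
$\delta$ with $\partial_1\delta=0$. The submanifold $X_q$ is non-characteristic, and
the induced system is defined by the square matrix
$\nabla=\partial_1-A|_{X_q}$. By \eqref{hyp:L} and Proposition~\ref{pro:skk}(c), the
kernel $\mathcal K$ and the cokernel $\mathcal Q$ of
\[
\nabla\colon(\CC')^r\longrightarrow(\CC')^r
\]
are locally constant on the leaf through $q$. From now on we restrict all sheaves to
this leaf. It is a small disc with coordinate $x_1$, centered at $q$, which we
shrink when needed.

(iv) \emph{The Cauchy problem.} Let $e\in\C^r$. We claim that there is a section $b$
of $\mathcal K$ on the disc with $b|_{x_1=0}=\delta e$.

The class of $\delta e/x_1$ is a section of the constant sheaf $\mathcal Q$ on the
punctured disc, so it extends to the center. Hence there is a section $h$ of
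$(\CC')^r$ on the disc such that the equation
\[
\nabla v=\delta e/x_1-h
\]
is locally solvable on the punctured disc. Its solutions form a torsor under the
constant sheaf $\mathcal K$. So there is a multivalued solution $v$, and a turn around
the origin adds to it $2\pi i\,b$ for some section $b$ of $\mathcal K$ on the whole
disc. The section $a=v-b\log x_1$ is single-valued and
\[
\nabla a=(\delta e-b)/x_1-h .
\]
Take $R$ as in Proposition~\ref{pro:skk}(d) and compute with microfunctions of
infinite order. Put $e'=\delta e-b|_{x_1=0}$, regarded as a section independent of
$x_1$. Then $\partial_1(R^{-1}a)-e'/x_1$ extends to the center. Therefore $R^{-1}a$
differs from $e'\log x_1$ by a single-valued section. As $R^{-1}a$ is single-valued,
$e'=0$. This proves the claim.

(v) \emph{Conclusion.} Measure orders in $\CC'$ by the lattice $\E(0)\delta$, which
is stable by $\partial_1$. Let $e$ run over a basis of $\C^r$, and let $N$ bound the
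orders of the corresponding sections $b$. Then $\partial_1^kb=(A_k|_{X_q})\,b$ has
order $\le N$ for all $k$. Restricting to $x_1=0$, we see that
$(A_k|_{X_q\cap\{x_1=0\}})\,\delta$ has order $\le N$. Its symbol of order $n_k$ is
nonzero at $q$ by \eqref{eq:baire}. Hence $n_k\le N$.
\end{proof}

\begin{corollary}\label{cor:key}
Under \eqref{hyp:vert} and \eqref{hyp:L}, the module $\N/\N_\hol$ has regular
singularities along $V$.
\end{corollary}

\begin{proof}
We argue by induction on $e=\dim\supp\N$. There is nothing to prove if $e\le n$.
Otherwise, the pure module $\N/\N_{e-1}$ agrees with $\N$ at the generic points of
its support. By Proposition~\ref{pro:key} and Lemma~\ref{le:pure}, it has regular
singularities along $V$. It therefore satisfies \eqref{hyp:L}, and so does
$\N_{e-1}$. We conclude by the induction hypothesis and Proposition~\ref{pro:ko}.
\end{proof}

\subsection{Holonomic modules on a product}

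Now let $X=Y\times S$, where $S$ is a ball in $\C^d$ with coordinates $s$. Let $f$ be
the first projection and $V=X\times_YT^*Y$. Call a coherent $\D_X$-module
\emph{basic} if it satisfies condition (b) of Theorem~\ref{th:3}. The next lemma is
well known (see \cite{DT98}).

\begin{lemma}\label{le:basic}
Conditions {\rm(a)} and {\rm(b)} of Theorem~\ref{th:3} are equivalent. They hold if
and only if, for each $j$ and each section $u$, the family
$\{\partial_{s_j}^ku\}_k$ has locally bounded order with respect to a good
filtration. Basic modules are stable by coherent submodules, quotients and
extensions.
\end{lemma}

\begin{proof}
The equivalence of (a) with the boundedness condition is proved as in
Lemma~\ref{le:crit}. It shows that (a) passes to submodules and quotients. Clearly
(b) implies (a). A coherent $\OO_X$-module with a flat relative connection is
locally generated by horizontal sections \cite[Ch.~I, Th.~2.23]{De70}. Hence a module
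satisfying (a) is locally the cokernel of a morphism $f^*\D_Y^k\to f^*\D_Y^l$. By
the relative Poincar\'e lemma,
$\rhom_{\D_X}(f^*\M_1,f^*\M_2)\simeq f^{-1}\rhom_{\D_Y}(\M_1,\M_2)$. This gives (b),
as well as the stability by extensions.
\end{proof}

Suppose that $\Sol^t(\M)$ is regular along $V$ at a point of the zero section.
Microsupports are conic, so after shrinking $Y$ and $S$ all the $F_i$ in
\eqref{eq:pres} are inverse images by $f$. Hence $\chv(\M)\subset V$ and
\begin{equation}\label{hyp:P}
\RHom(F\boxtimes\C_B,\Sol^t(\M))\xrightarrow{\ \sim\ }
\RHom(F\boxtimes\C_{B'},\Sol^t(\M))
\end{equation}
for all $\R$-constructible $F$ on $Y$ with compact support and all open balls
$B'\subset B\Subset S$. By \eqref{eq:op}, this applies in particular to basic
modules.

\begin{lemma}\label{le:conn}
Let $D\subset Y$ be a hypersurface and let $\M$ be a meromorphic connection with
poles on $D\times S$. Assume that for all relatively compact subanalytic open sets
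$\omega$ of $Y$ disjoint from $D$ and all balls $B'\subset B\Subset S$, every
temperate solution on $\omega\times B'$ extends to a temperate solution on
$\omega\times B$. Then $\M\simeq f^*(\M|_{Y\times\{s'\}})$ for any $s'\in S$.
\end{lemma}

\begin{proof}
(i) Work near a generic point of $D\times S$, with coordinates $(y',t)$ on $Y$ such
that $D=\{t=0\}$. We use the Hukuhara--Turrittin theorem with parameters (see
\cite{Mj84}, \cite[\S7]{DK16}). In a small sector around any direction, $\M$ has a
fundamental matrix of solutions $G\cdot\operatorname{diag}(e^{\varphi_j})$. Here
$G^{\pm1}=O(|t|^{-N})$, and each $\varphi_j$ has the form
\[
\varphi=\sum_{k=1}^Ka_k(y',s)\,t^{-k/l}.
\]
We claim that the $\varphi_j$ do not depend on $s$.

Suppose that one of them, $\varphi$, does. Take $a_K\not\equiv0$ and let $m$ be the
largest index such that $a_m$ depends on $s$. Choose $(y'_0,s_*)$ at which $a_K\ne0$
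and $d_sa_m\ne0$. Choose $\theta$ with
$\operatorname{Re}\bigl(a_K(y'_0,s_*)e^{-iK\theta/l}\bigr)=0$, and a small ball $B$
around $s_*$. The function
\[
s\longmapsto\operatorname{Re}\bigl((a_m(y'_0,s)-a_m(y'_0,s_*))\,e^{-im\theta/l}\bigr)
\]
is negative on the closure of some ball $B'\subset B$ and positive at some point
$s_1\in B$. For small $\varepsilon$, set
\[
\omega=\bigl\{\,|y'-y'_0|<\varepsilon,\ 0<|t|<\varepsilon,\
|\arg t-\theta|<\varepsilon,\ |\operatorname{Re}\varphi(y',t,s_*)|<1\,\bigr\}.
\]
This set is open and subanalytic. Its closure meets $D$, because the real part of
the leading term of $\varphi$ changes sign at $\theta$. On $\omega\times B'$ we have
$\operatorname{Re}\varphi\le1$. On $\omega\times\{s_1\}$ we have
$\operatorname{Re}\varphi\ge\kappa|t|^{-m/l}$ for some $\kappa>0$. So the solution
attached to $\varphi$ is temperate on $\omega\times B'$. By the curve selection lemma
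and the \L ojasiewicz inequality, $\omega$ contains a curve tending to $D$ along
which the distance to $\partial\omega$ is at least a power of $|t|$. Hence the same
solution is not temperate on $\omega\times B$, a contradiction.

(ii) Let $\Theta(y,s,s')$ be the parallel transport from $(y,s')$ to $(y,s)$ inside
$\{y\}\times S$. It is holomorphic for $y\notin D$. By (i), on solutions it is given
in each sector by $G(y,s)G(y,s')^{-1}$. So it is meromorphic near some point of each
irreducible component of $D\times S\times S$. A meromorphic connection is locally a
direct summand of a free $\OO(*D)$-module. Thus the identity theorem for Laurent
coefficients shows that $\Theta$ has a pole of bounded order along the smooth part
of each component. By Hartogs' theorem it is meromorphic everywhere. Fixing $s'$, we
obtain the required isomorphism, whose inverse is $\Theta(y,s',s)$.
\end{proof}

\begin{proposition}\label{pro:hol}
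A holonomic $\D_X$-module $\M$ with $\chv(\M)\subset V$ which satisfies
\eqref{hyp:P} is basic.
\end{proposition}

\begin{proof}
We use the standard d\'evissage on the support. By involutivity, $\chv(\M)$ is the
product of a conic Lagrangian subset of $T^*Y$ with the zero section of $T^*S$. In
particular $\supp\M=Z\times S$. We argue locally, by induction on $e=\dim Z$.

Choose a function $h$ on $Y$ such that $\dim(Z\cap\{h=0\})<e$, the set
$Z^\circ=Z\cap\{h\ne0\}$ is smooth of pure dimension $e$, and $\chv(\M)$ is the
conormal bundle to $Z^\circ\times S$ over $\{h\ne0\}$. Let $g\colon Y'\to Y$ be a
projective resolution of the closure of $Z^\circ$ which is an isomorphism over
$Z^\circ$, and put $D=\{h\circ g=0\}$. The localization $\M(*h)$ is the direct image
by $g\times\mathrm{id}_S$ of a meromorphic connection $\M'$ on $Y'\times S$ with
poles on $D\times S$.

Let $\omega\subset Y'\setminus D$ be as in Lemma~\ref{le:conn} and put
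$F=\C_{g(\omega)}$, so that $g^{-1}F=\C_\omega$. The function $h$ acts invertibly on
$\thom(F\boxtimes\C_B,\OO_X)$. Thus, for this $F$, we may replace $\M$ by $\M(*h)$
in \eqref{hyp:P}. By \eqref{eq:op}, $\M'$ then satisfies the hypothesis of
Lemma~\ref{le:conn}. So $\M'$ is an inverse image from $Y'$, and its direct image
$\M(*h)$ is basic.

By Lemma~\ref{le:basic}, the image of $\M$ in $\M(*h)$ is basic. After shrinking,
this image satisfies \eqref{hyp:P}, hence so does the kernel of $\M\to\M(*h)$. The
kernel has a support of smaller dimension, so it is basic by induction. Therefore
$\M$ is basic.
\end{proof}

\section{Proof of the main theorems and an example}

\subsection{Proof of Theorem~\ref{th:1}}

Let $G$ be the cone of $\Sol^t(\M)\to\Sol(\M)$.

(a)$\Rightarrow$(b). Let $U$ be a conic open neighborhood of $p$ on which $\E\M$ is
regular. The cohomology objects of $G$ are ind-$\R$-constructible. By
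\cite[Lem.~4.1, condition (5a)]{KS03}, it is enough to show that $\RHom(F,G)=0$ for
every $\R$-constructible $F$ with compact support and
$\SSi(F)\subset U\cup T^*_XX$. Let $Q$ be the cone of the morphism displayed in
(T4). Then $\RHom(F,G)\simeq\RG(X;\mathrm R\pi_*Q)$ and $\mathrm R\pi_!Q=0$. The
complex $Q$ vanishes on $U$ and outside $\SSi(F)$, so it is supported by the zero
section. Hence $\mathrm R\pi_*Q\simeq\mathrm R\pi_!Q=0$.

(b)$\Rightarrow$(c). Both $\Sol(\M)$ and $G$ are regular along $\chv(\M)$ at $p$.
So is the third term of the triangle.

(c)$\Rightarrow$(a). The ind-sheaf $\Sol^t(\M)$ is regular at all points of a
neighborhood of $p$. Near a generic point of $\chv(\M)$ in this neighborhood, we have
$\chv(\M)=T^*_ZX$ for some submanifold $Z$. There Proposition~\ref{pro:lag} gives
\[
\rhom_\E(\E\M,\CC^{\R,f}_{Z|X})\simeq\rhom_\E(\E\M,\CC^\R_{Z|X}),
\]
and Proposition~\ref{pro:fuchs} applies. \qed

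\subsection{Proof of Theorem~\ref{th:2} and Corollary~\ref{cor:gen}}

(i) Suppose first that $V$ is a hypersurface satisfying \eqref{hyp:vert}. We have
$\chv(\M)\cap\Omega\subset V$. Let $H$ be a germ of hypersurface with
$\dot T^*_HX\subset V$. By Proposition~\ref{pro:inv}, the complex
$\rhom_\E(\E\M,\CC^{\R,f}_{H|X})$ is $V$-constant on $\dot T^*_HX$. Take for $\sigma$
an equation homogeneous of degree one. The flow of $H_\sigma$ commutes with
$\C^\times$ and is transversal to its orbits. Hence the image of this complex by
$\gamma^{-1}\mathrm R\gamma_*$ is still $V$-constant. By (T1), $\E\M$ satisfies
\eqref{hyp:L}, and Corollary~\ref{cor:key} applies.

(ii) In general, a quantized contact transformation locally provides commuting
operators $P_1,\dots,P_d$ whose symbols $\sigma_j$ are independent equations of $V$.
Add a variable $z\in\C$, with dual variable $\zeta$, and put
$\M'=\M\boxtimes\OO_\C$. By \eqref{eq:op}, $\Sol^t(\M')$ is regular along
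$V\times T^*_\C\C$. It is therefore regular along each of the hypersurfaces
$V_j=\{\sigma_j+\zeta=0\}$. These are regular involutive and satisfy
\eqref{hyp:vert}.

Set $\N=\E\M/(\E\M)_\hol$. By (i), $\N\boxtimes\OO_\C$ has regular singularities
along $V_j$. For a section $u$ of $\N$ we have
$(P_j+\partial_z)^k(u\boxtimes1)=(P_j^ku)\boxtimes1$. Hence the $P_j^ku$ have locally
bounded order, and Theorem~\ref{th:2} follows from Lemma~\ref{le:crit}.

(iii) Near a generic point of $\chv(\M)\cap\dot T^*X$, there are two possibilities.
If $\chv(\M)$ is regular involutive and $(\E\M)_\hol=0$, we apply
Theorem~\ref{th:2}. Otherwise $\chv(\M)$ is a conormal bundle, and we apply
Propositions~\ref{pro:lag} and~\ref{pro:fuchs}. This proves
Corollary~\ref{cor:gen}. \qed

\subsection{Proof of Theorem~\ref{th:3}}

We may assume $X=Y\times S$. Conditions (a) and (b) are equivalent by
Lemma~\ref{le:basic}. The implication (b)$\Rightarrow$(c) is Martins' theorem; it
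follows from the first formula of \eqref{eq:op}.

Assume (c) and put $\M'=\M/\M_\hol$. The manifold $V\cap\dot T^*X$ is regular
involutive, so $\E\M'$ has regular singularities along it by Theorem~\ref{th:2}.
Choose a good filtration of $\M'$ near a point $x$, and use the lattice of $\E\M'$
which it generates. Let $u$ be a section of $\M'$. Since $P^*_xX$ is compact, there
is an $N$ such that all $\partial_{s_j}^ku$ have order $\le N$ in $\E\M'$ over a
neighborhood of $x$.

If one of these sections has order $m>N$ in $\M'$, its symbol vanishes on
$\dot T^*X$. It thus lies in the submodule of $\operatorname{gr}\M'$ supported by the
zero section. This submodule is $\OO_X$-coherent, so it lives in bounded degrees
near $x$. Hence $m$ is bounded, and $\M'$ is basic by Lemma~\ref{le:basic}.

After shrinking, both $\M$ and $\M'$ satisfy \eqref{hyp:P}, hence so does
$\M_\hol$. By Proposition~\ref{pro:hol}, $\M_\hol$ is basic. By
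Lemma~\ref{le:basic}, so is $\M$. \qed

\subsection{An example}

Let $X=\C^2$, $f(x_1,x_2)=x_2$, and consider
\[
\M_0=\D_X/\D_X\partial_1^2,\qquad\M_1=\D_X/\D_X(\partial_1^2-\partial_2).
\]
Both modules have characteristic variety $V=\{\xi_1=0\}$. For holomorphic germs
$v_0(x_2)$ and $v_1(x_2)$, the series
\[
\sum_{k\ge0}\Bigl(\frac{x_1^{2k}}{(2k)!}\,\partial_2^kv_0
+\frac{x_1^{2k+1}}{(2k+1)!}\,\partial_2^kv_1\Bigr)
\]
converges for all $x_1$. It follows that
$\Sol(\M_1)\simeq f^{-1}\OO_\C^2\simeq\Sol(\M_0)$.

The module $\M_0$ is basic, so $\Sol^t(\M_0)$ is regular. On the other hand, the
generator $u$ of $\M_1$ satisfies $\partial_1^{2k}u=\partial_2^ku$, and this section
has order exactly $k$. By Theorem~\ref{th:3}, $\Sol^t(\M_1)$ is not regular over any
nonempty open subset of $X$. Thus the failure of the Levi condition for the heat
operator, which the sheaf of holomorphic solutions does not see, is recorded by the
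regularity of the temperate solutions.

\end{document}
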